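# Finiteness and enumeration of relative equilibria of point vortices

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the vortex version of Smale's sixth problem. We prove that at most seven point vortices with arbitrary positive circulations have finitely many relative equilibria. The same holds for $N$ identical vortices when $N\le14$ or $N=16$; the case $N=16$ rules out a continuum that has been reported numerically. For every $N$ we obtain finiteness for positive circulations outside a set of codimension two, and an exact formula for the number of complex relative equilibria outside explicit quadrics. The proofs use no computer calculation.

## 1. Introduction

Distinct points $z_1,\dots,z_N\in\mathbb C$, $N\ge2$, with nonzero real circulations $\Gamma_j$ form a *relative equilibrium* if they rotate rigidly. With the origin at the centre of rotation, this means $\lambda\bar z_j=\sum_{k\ne j}\Gamma_k/(z_j-z_k)$ for a real $\lambda\neq0$. Setting $w=\lambda\bar z$ gives

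$$w_j=\sum_{k\ne j}\frac{\Gamma_k}{z_j-z_k},\qquad z_j=\sum_{k\ne j}\frac{\Gamma_k}{w_j-w_k}.\tag{1}$$

Let $\mathcal S(\Gamma)$ be the set of complex solutions of (1) modulo $(z,w)\sim(sz,w/s)$, $s\in\mathbb C^*$. Labelled relative equilibria, modulo translations, rotations and dilations, inject into $\mathcal S(\Gamma)$.

García-Azpeitia and Ize [4] construct global branches of periodic orbits from one relative equilibrium, the centred polygon. Such a branch may end at another relative equilibrium. Yet it is not known in general whether relative equilibria are even isolated. For positive circulations this is the vortex form of Smale's sixth problem [10].

### Previous results

- For $N=4$, finiteness is due to O'Neil [8], Hampton and Moeckel [5], and, for all circulations, Yu [12]. O'Neil gave the generic bound 56.
- For $N=5$, Yu and Zhu [13] proved finiteness for all positive circulations, and for arbitrary signs outside a set of codimension two. Roberts [9] found a continuum with one negative circulation.
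- For every $N$, Xue [11] recently proved $\#\mathcal S(\Gamma)\le N^{2N}$ unless $\sum k_{ij}\Gamma_i\Gamma_j=0$ for integers $|k_{ij}|\le2N^{2N}$, not all zero. Identical vortices lie in this exceptional set.
- For identical vortices, Gröbner-basis computations [3] classify the solutions for $N=7$. I know of no finiteness result for $N\ge9$. Cleary and Page [2] report numerical evidence of continuous families, the smallest being a family of energy minimizers at $N=16$.

### New results

**Theorem A.** If $N\le7$ and all $\Gamma_j>0$, then $\mathcal S(\Gamma)$ is finite.

**Theorem B.** For $N$ identical vortices, $\mathcal S(\Gamma)$ is finite if $N\le14$ or $N=16$.

In particular, the family reported in [2] for $N=16$ is not an exact continuum.

To state the results for general $N$, put $c_e=\Gamma_j\Gamma_k$ for each pair $e=\{j,k\}$. For a set $A$ of indices, put $\Gamma_A=\sum_{j\in A}\Gamma_j$ and $L_A=\sum_{e\subset A}c_e$. Let $T=\sum\Gamma_j$ and $L=\sum c_e$. For partitions $P,Q$ of $\{1,\dots,N\}$, define

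$$L(P)=\sum_{A\in P}L_A,\qquad \mu(P)=\prod_{A\in P}(-1)^{|A|-1}(|A|-1)!,\qquad M_{PQ}=(\Gamma_{A\cap B})_{A\in P,\,B\in Q}.$$

Call $(P,Q)$ *trivial* if one partition has a single block and the other consists of singletons. A *resonance* is a nontrivial pair with the following properties.

- **(R1)** $L(P)+L(Q)=L$.
- **(R2)** There are vectors $f,g$, each with pairwise distinct entries, such that $f^{\mathsf T}M_{PQ}=0$ and $M_{PQ}\,g=0$.
- **(R3)** If a block $A$ of one partition lies in a block of the other, then $\Gamma_AL_A=0$.

Condition (R1) is a nonzero quadratic relation whose coefficients are $0$ or $\pm1$.

**Theorem C.** Let $N\ge2$, with circulations of arbitrary signs.

1. If there is no resonance, $\mathcal S(\Gamma)$ is finite. If also $TL\ne0$, its number of points, counted with multiplicity, is exactly
$$\sum_{P,Q}\mu(P)\mu(Q)\operatorname{rank}M_{PQ}.$$
2. Let $\mathcal N_N$ be the generic value of this sum. Whenever $TL\neq0$, the set $\mathcal S(\Gamma)$ has at most $\mathcal N_N$ isolated points. Moreover $\mathcal N_N\le(N!/2)^2$, and $\mathcal N_3=5$, $\mathcal N_4=56$, $\mathcal N_5=1104$.

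**Theorem D.** For every $N$, the positive vectors $\Gamma$ for which $\mathcal S(\Gamma)$ is infinite lie in an algebraic set of codimension at least two.

Finiteness for every $N$ and all positive circulations is not proved here. The case of 15 identical vortices also remains open.

As in Albouy and Kaloshin [1], and in [5, 11, 13], we study the ends of a hypothetical complex curve of solutions. There are two new ingredients. The first is an identity that holds separately at every scale of a degeneration; Xue's residue relation is its sum over scales. The second is that certain ends force the curve to contain a circle on which $z$ and $w$ are both real. The orderings of the vortices along this circle give combinatorial obstructions.

## 2. The identity at each scale

Write $\langle z,w\rangle=\sum\Gamma_jz_jw_j$, and $z_e=z_j-z_k$ for $e=\{j<k\}$. System (1) is the case $a=b=c$ of

$$\langle\xi,w\rangle=\sum_e a_e\frac{\xi_e}{z_e},\qquad \langle z,\eta\rangle=\sum_e b_e\frac{\eta_e}{w_e}\qquad(\xi,\eta\in\mathbb C^N).\tag{2}$$

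Write $e\in P$ if $e$ lies in a block of $P$. Let $V_P$ be the space of vectors that are constant on the blocks of $P$. We regard $f,g$ in (R2) as elements of $V_P\cap V_Q^\perp$ and $V_Q\cap V_P^\perp$ respectively.

**Lemma 1.** Let $z,w,a,b$ be convergent Laurent series in $\tau$ satisfying (2), with $a(0)=b(0)=c$. For a *scale* $t\in\mathbb Z+\frac12$, define partitions by

$$e\in P_t\iff\operatorname{ord}z_e>t,\qquad e\in Q_t\iff\operatorname{ord}w_e>-t.$$

Then $(P_t,Q_t)$ satisfies (R1)–(R3). One can choose $f,g$ so that $f_j\ne0$ exactly when $\operatorname{ord}z_j<t$, and $g_j\neq0$ exactly when $\operatorname{ord}w_j<-t$.

*Proof.* Replace $(z,w)$ by $(\tau^{-t}z,\tau^tw)$. This preserves (2) and makes all exponents half-integers. Split $z=z^-+z^+$ and $w=w^-+w^+$ into negative and positive powers. Then $e\in P=P_t$ means $z_e^-=0$, and $e\in Q=Q_t$ means $w_e^-=0$.

By (2), as $\tau\to0$,

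$$\langle z^-,w\rangle\to L-L(P),\qquad \langle z,w^+\rangle\to L(Q).$$

The difference of the left sides is $\langle z^-,w^-\rangle-\langle z^+,w^+\rangle$, which has no constant term. Its limit is therefore zero. This is (R1).

Take for $\xi$ the indicator of a block of $P$. Then $\langle\xi,w\rangle\to0$, so $\langle\xi,w^-\rangle=0$. Hence $w^-\in V_Q\cap V_P^\perp$, and likewise $z^-\in V_P\cap V_Q^\perp$. Evaluating these finite sums at a generic value of $\tau^{1/2}$ gives $f$ and $g$.

Finally, let $A\in P$ lie in a block of $Q$. Take $\xi_j=\sum_{k\in A}\Gamma_k(z_j-z_k)$ on $A$ and $\xi_j=0$ elsewhere. Then $\xi\to0$ and $\langle\xi,w\rangle=\langle\xi,w^+\rangle\to0$. The right side of (2) tends to $\Gamma_AL_A$. Together with the symmetric argument, this gives (R3). ∎

We call the blocks of $P$ *rows*, the blocks of $Q$ *columns*, and their nonempty intersections *cells*. A pair $e$ is *close* if it lies in one cell, and *far* if its members share neither a row nor a column. Put $\varepsilon_e=1$ for close pairs, $-1$ for far pairs, and $0$ otherwise. Then (R1) reads $\sum\varepsilon_ec_e=0$.

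The vector $\varepsilon$ vanishes exactly for trivial pairs. Indeed, if there are at least two rows and no far pair, there is only one column.

Summing over scales gives

$$\operatorname{ord}(z_ew_e)=\sum_t\varepsilon_e(P_t,Q_t).\tag{3}$$

If every scale is trivial, then all $z_e$ have one order $s$ and all $w_e$ have order $-s$.

**Curves and punctures.** Normalize $z_1-z_2=1$. If $\mathcal S(\Gamma)$ is infinite, it contains an irreducible algebraic curve $\mathcal C$. Let $\Sigma$ be its smooth compact model, on which $z$ and $w$ are meromorphic. A *puncture* is a point of $\Sigma$ with a nontrivial scale. At every other point, all $z_e,w_e$ are finite and nonzero, so $z,w$ are finite by (1). Since $(z,w)$ is nonconstant, a puncture exists.

By Lemma 1 there is then a resonance. This proves the first assertion of Theorem C.

## 3. The exact count

Assume $TL\ne0$, and let $V=\{z:\sum\Gamma_jz_j=0\}$. Define

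$$X=\{([z],[w])\in\mathbb P(V)^2:\ z_ew_e\neq0\text{ for all }e,\ \langle z,w\rangle\ne0\}.$$

The functions $z_e/z_{12}$, $w_e/w_{12}$ and $\langle z,w\rangle/(z_{12}w_{12})$ embed $X$ as a smooth closed subvariety of an algebraic torus. Its dimension is even. The linear combinations of the logarithmic differentials of these functions are the forms

$$\Omega_{a,b}=\sum a_e\,d\log z_e+\sum b_e\,d\log w_e-\ell\,d\log\langle z,w\rangle,\qquad \sum a_e=\sum b_e=\ell .$$

For $\ell\ne0$, the normalization $\langle z,w\rangle=\ell$ identifies the zeros of $\Omega_{a,b}$ with the solutions of (2) modulo scaling. The multiplicity of a point of $\mathcal S(\Gamma)$ means its multiplicity as a zero of $\Omega_{c,c}$.

We use Huh's theorem [6, Theorem 1]: *on a smooth irreducible closed subvariety $X$ of an algebraic torus, a general linear combination of the logarithmic differentials of the coordinates has exactly $(-1)^{\dim X}\chi(X)$ zeros, all nondegenerate.*

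*Proof of Theorem C(1).* Suppose there is no resonance. We claim that the zeros of $\Omega_{a,b}$ stay in a compact subset of $X$ as $(a,b)\to(c,c)$. Otherwise the curve selection lemma gives a Laurent solution as in Lemma 1 that has no limit in $X$. But all its scales are trivial and $\langle z,w\rangle\to L\ne0$, so it does have a limit in $X$.

By conservation of multiplicity and Huh's theorem, $\Omega_{c,c}$ has $\chi(X)$ zeros.

The function $\mu$ is the Möbius function of the partition lattice. Hence $\sum_{P:\,z\in V_P}\mu(P)$ equals $1$ if the $z_j$ are distinct, and $0$ otherwise. Therefore $\chi(X)=\sum\mu(P)\mu(Q)\chi(X_{PQ})$, where

$$X_{PQ}=\{\langle z,w\rangle\ne0\}\subset\mathbb P(V\cap V_P)\times\mathbb P(V\cap V_Q).$$

Projection to the first factor makes $X_{PQ}$ an affine-space bundle over the complement of the projectivized kernel of the pairing. So $\chi(X_{PQ})$ is the rank of that pairing, which is $\operatorname{rank}M_{PQ}-1$. Since $\sum_P\mu(P)=0$, the formula follows. ∎

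*Proof of Theorem C(2).* Identify $V$ with $\mathbb C^N$ modulo constants, with pairing $T^{-1}\sum c_ez_ew_e$. Isolated zeros persist under perturbation of $\Gamma$, so there are at most $\mathcal N_N$ of them.

Now fix a generic $\Gamma$ and perturb the pairing to a general bilinear form on $V$. The proof of (R1) used only bilinearity, so the count above still applies, and all ranks are now maximal. Thus

$$\mathcal N_N\le\sum_{P,Q}\mu(P)\mu(Q)\min(|P|-1,|Q|-1)=\sum_{i\ge1}\Big(\sum_{|P|>i}\mu(P)\Big)^2 .$$

Since $\sum_P\mu(P)x^{|P|-1}=\prod_{k=1}^{N-1}(x-k)$, the inner sums are the coefficients of $\prod_{k=2}^{N-1}(x-k)$. Their absolute values add up to $N!/2$, which gives the bound.

For $N=3,4,5$ the displayed sum is $5$, $62$, $1334$. For these $N$, the generic rank of $M_{PQ}$ falls below $\min(|P|,|Q|)$, always by one, only in the following cases. Singleton blocks are omitted.

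| $N$ | $(P;Q)$ | number of pairs, after relabelling and exchange | $\mu(P)\mu(Q)$ |
|---|---|---|---|
| 4 | $(34;\,12)$ | 6 | 1 |
| 5 | $(34;\,12)$ | 30 | 1 |
| 5 | $(345;\,125)$ | 30 | 4 |
| 5 | $(34;\,125)$ | 20 | −2 |
| 5 | $(12,34;\,125)$ | 60 | 2 |

Subtracting gives $5$, $56$ and $1104$. ∎

## 4. Resonances of positive circulations

From now on all $\Gamma_j>0$. By (R1), a resonance has at least two rows, at least two columns, and a close pair. By (R3), a cell that is alone in its row or column is a singleton.

Given $f,g$ as in (R2), divide the vortices into four sets:

- the *core* $\{f\ne0,\ g\ne0\}$, of size $\rho$;
- the *row arm* $\{f=0,\ g\neq0\}$, of size $\alpha$;
- the *column arm* $\{f\neq0,\ g=0\}$, of size $\beta$;
- the *centre* $\{f=g=0\}$, of size $\gamma$.

The row arm lies in one row, the column arm lies in one column, and the centre is a single cell or empty. Conditions (R2) and (R3) give the following facts.

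- A row or column that meets the core contains at least two core cells.
- A nonempty arm has at least two cells.
- An arm cell that shares no row or column with the core is a singleton.
- If $\gamma\ge2$, both arms are nonempty.

**Lemma 2.** Every curve in $\mathcal S(\Gamma)$ has a puncture and a scale whose resonance has a nonempty core.

*Proof.* Suppose not. By Lemma 1, no function $z_jw_j$ has a pole on $\Sigma$, so each is constant. At a nontrivial scale, all close pairs lie in the centre, where $z_jw_j\to0$. Hence each central vortex has $z_j\equiv0$ or $w_j\equiv0$.

At most two vortices have this property. So the same pair $e$ is close at every nontrivial scale of every puncture. By (3), $z_ew_e$ has a zero and no pole, which is impossible. ∎

*Proof of Theorem D.* Take the resonance of Lemma 2 and a core cell $A\cap B$. Since $f_Ag_B\ne0$, changing the $(A,B)$ entry of $M_{PQ}$ raises its rank. So some minor of $M_{PQ}$ vanishes at $\Gamma$ without vanishing identically.

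The nonzero entries of $M_{PQ}$ are independent linear forms in the circulations. Let $D$ be an irreducible factor of the minor that vanishes at $\Gamma$. It is a polynomial in these entries, homogeneous in each row and in each column. If it had degree one, it would be a multiple of a single entry, and these entries are positive at $\Gamma$. Hence $\deg D\ge2$.

Suppose $D$ divides $q=\sum\varepsilon_ec_e$. Then $q$ is a constant multiple of $D$, so it depends only on the cell sums. But a close pair $\{j,k\}$ gives $(\partial_{\Gamma_j}-\partial_{\Gamma_k})^2q=-2$, a contradiction.

Thus $\Gamma$ lies in one of finitely many sets $\{D=q=0\}$ of codimension two. ∎

For later use, put $F=\sum_e\varepsilon_e$, the number of close pairs minus the number of far pairs. Let $F_R$ be the same count within the core. For an arm cell $u$, let $n_u$ be its size and $t_u$ the number of core vortices far from it. With $\varphi_t(n)=\binom n2-tn$,

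$$F=F_R+\binom\gamma2-\gamma\rho-\alpha\beta+\sum_u\varphi_{t_u}(n_u).\tag{4}$$

If $\rho>0$, then $t_u\ge2$, and $t_u+t_v\ge\rho$ for distinct cells $u,v$ of the same arm.

## 5. Real arcs

Call a puncture *simple* if all its nontrivial scales give the same pair $(P,Q)$, and both kernels of $M_{PQ}$ are one-dimensional. We then take $f,g$ real.

A puncture with a $2\times2$ resonance is simple. Indeed, as $t$ increases, $P_t$ refines and $Q_t$ coarsens. By (R1) they change simultaneously, and a partition with two blocks can only coarsen to a single block.

**Lemma 3.** A simple puncture has exactly one nontrivial scale. It has a local coordinate $\delta$ in which, up to scaling,

$$z=f+\delta\zeta(\delta),\qquad w=g/\delta+\omega(\delta).$$

Here $\zeta\perp f$ and $\omega\perp g$ are convergent power series with real coefficients. The value $\zeta(0)$ has distinct entries within each row, and is determined by $f,g$ and the order of these entries. The same holds for $\omega(0)$ and the columns.

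*Proof.* Let $m$ be the number of nontrivial scales. After scaling, $\operatorname{ord}z_e$ is $m$ for $e\in P$ and $0$ otherwise. Likewise $\operatorname{ord}w_e$ is $0$ for $e\in Q$ and $-m$ otherwise.

The projection of $z$ to $V_P^\perp$ is $O(\tau^m)$. By (2), so is its projection to $V_Q$. Since $V_P\cap V_Q^\perp=\mathbb Cf$, and by the same argument for $w$,

$$z=\kappa f+O(\tau^m),\qquad w=\kappa'g+O(1),\qquad \kappa=\frac{\langle z,f\rangle}{\langle f,f\rangle},\quad\kappa'=\frac{\langle w,g\rangle}{\langle g,g\rangle}.$$

Put $\delta=1/(\kappa\kappa')$, which has order $m$. Then $(z/\kappa,\kappa w)$ has the stated form, with $\zeta,\omega$ holomorphic in $\tau$. Moreover $\zeta_e(0)\ne0$ for $e\in P$, and $\omega_e(0)\neq0$ for $e\in Q$.

Substitution in (2) gives equations with real coefficients, analytic in $(\delta,\zeta,\omega)$. At $\delta=0$ they read

$$\langle\xi,g\rangle=\sum_{e\in P}c_e\frac{\xi_e}{\zeta_e}\quad(\xi\in\mathbb C^N),\qquad \langle\zeta,\eta\rangle=\sum_{e\notin Q}c_e\frac{\eta_e}{g_e}\quad(\eta\in V_Q),\tag{5}$$

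together with the symmetric equations for $\omega$.

We now use a classical argument going back to Stieltjes. Take $\xi=\operatorname{Im}\zeta$ in (5). The imaginary part of the first equation gives $\sum_{e\in P}c_e\xi_e^2/|\zeta_e|^2=0$, so $\xi\in V_P$. The second equation gives $\xi\perp V_Q$. Since also $\xi\perp f$, we get $\xi=0$. So $\zeta(0)$ is real.

If $\zeta,\zeta'$ are two solutions with the same order in each row, then $\xi=\zeta-\zeta'$ satisfies $\sum_{e\in P}c_e\xi_e^2/(\zeta_e\zeta_e')=0$. As before, $\xi=0$. The same computation with $\zeta_e^2$ in the denominator shows that the linearization of (5) is injective.

Apply the implicit function theorem to a square subsystem with invertible Jacobian. It expresses $\zeta,\omega$ as real power series in $\delta$. The map $\Sigma\dashrightarrow\mathcal C$ is generically injective and locally factors through $\delta$, so $m=1$. ∎

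Suppose $\mathcal C$ has a simple puncture. By Lemma 3 it has infinitely many real points, so it is invariant under $(z,w)\mapsto(\bar z,\bar w)$. The fixed set of this involution on $\Sigma$ is a disjoint union of circles. The punctures cut the circle through our puncture into *arcs*.

On an arc, $z$ and $w$ are real with distinct entries. The arc therefore has a constant permutation $\pi$: the vortex in position $i$ of the $z$-order has rank $\pi(i)$ in the $w$-order. We may reverse both orders together, which we call a *half-turn*. Exchanging $z$ and $w$ inverts $\pi$.

**Lemma 4.** The arcs obey the following rules.

1. *Flip.* On passing through a simple puncture, the $z$-order is reversed inside each row. In the $w$-order, the columns are reversed and each keeps its internal order.
2. *Ballot.* At a simple end of an arc, choose the signs of $f,g$ so that they increase along the two orders. In each row, listed by increasing $z$, all proper initial sums of $\Gamma_jg_j$ are negative. The same holds for $\Gamma_jf_j$ in each column, listed by increasing $w$.
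3. *Distinct ends.* The two ends of an arc cannot be simple with the same $(P,Q)$.
4. *Extreme vortex.* If $\pi(1)=1$ or $\pi(N)=N$, every nontrivial scale at either end has a nonempty core.

*Proof.* Rule 1 is the change of sign of $\delta$ in Lemma 3.

With the signs chosen as in rule 2, we have $\delta>0$. For a proper initial segment $I$ of a row $A$, equation (5) gives

$$\sum_{j\in I}\Gamma_jg_j=\sum_{j\in I,\ k\in A\setminus I}\frac{\Gamma_j\Gamma_k}{\zeta_j-\zeta_k}<0.$$

For rule 3, both ends would have the same $f,g$ and the same orders, hence the same $\zeta(0),\omega(0)$. By the implicit function theorem, both would traverse the same points for small $\delta>0$. This contradicts generic injectivity.

For rule 4, recall that $\sum\Gamma_jz_j=0$. So an extreme entry of $z$ is comparable in size to $\max|z_e|$, and likewise for $w$. A vortex that is extreme in both orders therefore lies in the core at each nontrivial scale. ∎

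At a $2\times2$ end, let the left row have $i$ vortices and the lower column have $k$. By the ballot rule, $(i,k)$ is a *cut* of $\pi$, meaning

$$\pi(1),\pi(i+1)\le k<\pi(i),\pi(N),\qquad \pi^{-1}(1),\pi^{-1}(k+1)\le i<\pi^{-1}(k),\pi^{-1}(N).\tag{6}$$

In particular, $i$ is a descent of $\pi$.

## 6. Proof of Theorem A

Let $N\le7$, and suppose a curve exists. Give each puncture a *charge*, equal to the order there of $\prod_ez_ew_e$. The charges sum to zero. By (3), the charge of a puncture is the sum of $F$ over its nontrivial scales.

### The possible charges

*Empty core.* There is a close pair, so $\gamma\ge2$ and $\alpha,\beta\ge2$. Hence $\gamma\le3$ and $F=\binom\gamma2-\alpha\beta\le-1$.

*A $2\times2$ resonance.* All four cells are nonempty, and a direct count gives $F\le-1$ for $N\le6$. For $N=7$ the cell sizes are, up to symmetry,

$$G=\begin{pmatrix}4&1\\1&1\end{pmatrix},\quad H=\begin{pmatrix}3&2\\1&1\end{pmatrix},\quad\begin{pmatrix}3&1\\1&2\end{pmatrix},\quad\begin{pmatrix}2&2\\2&1\end{pmatrix},$$

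with $F=+1,-1,-3,-3$ respectively.

*Any other resonance with a nonempty core* has $F\le-5$. There are three cases.

- The core has at least three rows or at least three columns. Then there are at least six cells, so at most one close pair. Each two core rows (or columns) give at least two far pairs, so there are at least six.
- The core is $2\times2$ and there is an arm. Again there is at most one close pair, and there are at least $2+\rho\ge6$ far pairs.
- The core is $2\times2$ and there is no arm. Then $\gamma=1$ and $4\le\rho\le6$, so $F=F_R-\rho\le-5$.

Thus punctures of type $G$ have charge $+1$, and all others have negative charge. This proves the theorem for $N\le6$. For $N=7$ we move the charge of each $G$ puncture along its real circle.

### The arcs at a $G$ puncture

Put the row of size five on the left. On one adjacent arc, which we call the *first arc*, the column of size five is the lower one. By (6), its permutation is $\sigma657$ for some $\sigma\in S_4$, with cut $(5,5)$.

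Every permutation below fixes $1$ or $7$. By Lemma 4(4), an end that is not $2\times2$ therefore has charge at most $-5$.

Any other cut of $\sigma657$ has $i,k\le3$, and its upper right cell contains the last three vortices. By (6), it has type $G$ only if $\sigma=1324$. It has type $H$ only if, up to inversion, the cut is $(2,3)$ and $\sigma$ is $1423$ or $1432$.

**Case $\sigma\ne1324$.** Send the unit of charge along the first arc. The other end has charge at most $-3$ or has type $H$.

If it has type $H$, send the unit on along the next arc. By the flip rule, that arc has permutation $1542367$ or $1542376$, up to inversion. The only cuts of these are $(2,4)$, which belongs to the $H$ puncture, and $(3,3)$, which has $F=-3$. So the unit reaches a puncture of charge at most $-3$.

**Case $\sigma=1324$.** Send the unit along the other adjacent arc. By the flip rule, its permutation is $1645327$. Its cuts are $(5,2)$, which is the starting puncture; $(4,3)$, which has $F=-3$; and $(2,5)$, which has type $G$. So the unit reaches a puncture of charge at most $-3$, unless the other end has cut $(2,5)$.

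In that event, send the unit on. The next arc has permutation $1324576$, whose half-turn is $2134657$. So it is the first arc of this second $G$ puncture, and it carries that puncture's unit as well. It has only one cut, so its far end has charge at most $-5$.

### Conclusion

After these transfers, each $G$ puncture has charge $0$ and each $H$ puncture has charge $-1$. A final recipient had charge at most $-3$. From each side it receives at most one unit, or at most two if its charge was at most $-5$. So its charge stays negative.

If there is a $G$ puncture, there is a final recipient. Hence some puncture is not of type $G$, and the total charge is negative. This contradiction proves Theorem A. ∎

## 7. Proof of Theorem B

Let all $\Gamma_j=1$. Then $M_{PQ}$ records the cell sizes, and (R1) says $F=0$.

**Proposition 5.** For $N\le16$, a resonance with a nonempty core has one of the following matrices, up to transposition and permutation of rows and columns:

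$$\underset{N=8}{\begin{pmatrix}3&3\\1&1\end{pmatrix}},\qquad\underset{N=9}{\begin{pmatrix}4&2\\2&1\end{pmatrix}},\qquad\underset{N=15}{\begin{pmatrix}1&1&0&0\\1&1&0&0\\8&1&1&1\end{pmatrix}},\qquad\underset{N=16}{\begin{pmatrix}2&1&0\\2&1&0\\8&1&1\end{pmatrix}}.$$

*Proof.* We use (4). The term $\binom\gamma2-\gamma\rho$ is nonpositive, because $\rho\ge4$ and $\gamma\le8$. If the core has row sums $p_i$ and column sums $q_j$, then

$$2F_R=\sum p_i^2+\sum q_j^2-\rho^2-\rho.\tag{7}$$

**Case 1: the core has at least three rows and at least three columns.**

Here $\rho\ge6$, $t_u\ge4$ and $n_u\le9$, so all arm terms in (4) are nonpositive. Each sum of squares in (7) is at most $(\rho-4)^2+8$. Hence $F_R<0$ for $\rho\le13$, and $F_R<\rho$ for $\rho\le15$. If $14\le\rho<N$, then $F\le F_R-\rho<0$. So $\rho=N\ge14$.

The table lists the largest sums of squares of partitions of $N$ into at least three parts, each at least $2$.

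| $N$ | largest sums of squares | $N^2+N$ |
|---|---|---|
| 14 | 108, 94 | 210 |
| 15 | 129, 113, 101 | 240 |
| 16 | 152, 134, 120, 118 | 272 |

So $F=0$ forces row sums $(12,2,2)$ and column sums $(10,4,2)$, or the transpose. Since $f$ has no zero entry, the large row lies in the span of the two small rows. Hence so does $(10,4,2)$. Each small row is a permutation of $(1,1,0)$. A vector in their span has a zero entry, or an entry equal to the sum of the other two. This is a contradiction.

**Case 2: the core has two rows or two columns.**

The core then has rank one. Up to transposition its entries are $x_iy_j$, where $x_1,x_2$ are coprime positive integers and the $y_j$ are at least two positive integers. Put $n=x_1+x_2$ and $y=\sum y_j$, so that $\rho=ny$. By (7),

$$2F_R\le\rho^2-2\rho(n+y)+2(n^2+y^2)-\rho.$$

This gives the following bounds.

| $\rho$ | 4 | 6 | 8 | 9 | 10 | 12 |
|---|---|---|---|---|---|---|
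| $F_R\le$ | −2 | −2 | 0 | 0 | 4 | 10 |

For $\rho=14$, either $F_R\le2$, or the core is $\left(\begin{smallmatrix}6&1\\6&1\end{smallmatrix}\right)$ up to transposition and $F_R=18$. For $\rho=15$, we have $2F_R=9X+25Y-240$ with $X$ an integer and $Y\in\{3,5\}$, so $F_R\ne15$.

*(a) No arm.* Then $\gamma\le1$. The value $\gamma=1$ would require $F_R=\rho$, which we have just excluded. So $\gamma=0$, and $F=0$ becomes

$$n^2\sum y_j^2=2x_1x_2y^2+ny.$$

In particular, $n$ divides $2y^2$.

If $n=2$, then $\sum y_j^2=y(y+1)/2$. Parity leaves $y=4,5,8$, and the only solution is $(y_j)=(3,1)$.

Otherwise $(n,y)$ is $(3,3)$, $(4,2)$, $(4,4)$ or $(8,2)$. The first two give the matrices for $N=9$ and $N=8$. The third needs $\sum y_j^2=7$, and the fourth needs $x_1x_2=14$. Both are impossible.

*(b) Two arms.* Now $\rho\le12$, $\alpha+\beta\le12$ and $n_u\le9$. Therefore

$$\varphi_{t_u}(n_u)+t_u=\tfrac12(n_u-1)(n_u-2t_u)\le\tfrac52(n_u-1).$$

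Using $\alpha\beta\ge2(\alpha+\beta)-4$, we obtain

$$F\le F_R-2\rho+\tfrac52(\alpha+\beta-4)-\alpha\beta\le F_R-2\rho<0.$$

*(c) One arm,* say the row arm, with the core in either orientation. Then $\gamma\le1$.

Suppose first that $n_u\le2t_u$ for all arm cells. Then $F\le F_R-\rho$, which is negative unless $\rho=14$ and $F_R=18$. In that case the arm consists of two singletons with $t_u+t_v\in\{14,16,21,26,28\}$, so $F\ne0$.

Hence some cell has $n_u>2t_u$, and $\rho+2t_u+2\le16$. Let $s$ count the vortices outside the columns of the core; each contributes $-\rho$ to (4). When the core has two columns, let $a,b$ count the arm vortices in them, with $a=n_u$. If $s=0$, then (R2) makes $(a,b)$ proportional to the core column sums. We use the values

$$\varphi_2(0),\dots,\varphi_2(10)=0,-2,-3,-3,-2,0,3,7,12,18,25.$$

- **$\rho=10$.** The arm cells have sizes $5$ and $1$, and $F\le4+2-10<0$.
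- **$\rho=9$.** Here $t_u\ge3$, which contradicts $\rho+2t_u+2\le16$.
- **$\rho=8$.** The column sums are even, so $t_u=2$ and the core is $\left(\begin{smallmatrix}3&1\\3&1\end{smallmatrix}\right)$. Then $F=\varphi_2(a)+\varphi_6(b)-8s$ with $1\le b+s\le8-a$. This is $\pm1$ for $a=7$ and negative for $a\le6$.
- **$\rho=6$, $t_u\ge4$.** The arm cells have sizes $9$ and $1$, so $F\le F_R<0$.
- **$\rho=6$, $t_u=3$.** Here $F_R\in\{-2,-6\}$, $a\ge7$ and $s\ge1$. Then $F=F_R+\varphi_3(a)+\varphi_3(b)-6s$ is negative for $a\le8$, and equals $F_R+3\ne0$ for $a=9$.
- **$\rho=6$, $t_u=2$.** The core is $\left(\begin{smallmatrix}2&1\\2&1\end{smallmatrix}\right)$. We need $\varphi_2(a)+\varphi_4(b)=2+6s$ with $a+b+s\le10$, so $a\ge6$. If $s=0$, then $(a,b)=(6,3)$, which fails. Otherwise $a\ge8$, and the only solution is $(a,b,s)=(8,1,1)$.
- **$\rho=4$.** We need $\varphi_2(a)+\varphi_2(b)=2+4s$ with $a\ge5$ and $a+b+s\le12$. The listed values leave only $(a,b,s)=(8,1,2)$.

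The last two cases give the matrices for $N=16$ and $N=15$. ∎

By Lemma 2, it remains to exclude curves for $N=8,9,16$.

### $N=9$

Take a puncture with the listed matrix, and the adjacent arc on which its cut is $(6,6)$. The upper right cell is a singleton, so $\pi(9)=9$ by (6). By Lemma 4 and Proposition 5, the other end has cut $(3,6)$, $(6,3)$ or $(3,3)$.

In the left row, $g$ is proportional to four values $-1$ and two values $2$. The ballot rule forces the first three values to be $-1$. Hence $\pi(3)\le6$, and two of $\pi(4),\pi(5),\pi(6)$ exceed $6$.

The first fact excludes the cut $(3,6)$. Exchanging $z$ and $w$ excludes $(6,3)$. By a half-turn, the cut $(3,3)$ would force two of $\pi(4),\pi(5),\pi(6)$ to be at most $3$. This contradicts the second fact.

### $N=8$

After exchanging $z$ and $w$ if necessary, there is a puncture with rows of sizes $6$ and $2$. Take $f=(-1,3)$ and $g=\pm1$. On an adjacent arc the cut is $(6,4)$ and $\pi(8)=8$. By the ballot rule, the signs of $g$ along the large row form one of the words

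$$W_1=(-,-,-,+,+,+),\qquad W_2=(-,-,+,-,+,+).$$

The other end has cut $(2,4)$, $(4,2)$ or $(4,6)$. By (6), these require $\pi(2)>4$, $\pi(5)\le2$ and $\pi(4)>6$ respectively. Each contradicts $W_2$. So $W_2$ occurs on no curve.

Translate the six numbers $\zeta_j(0)$ of the large row to have mean zero. They satisfy $\sum_{k\ne j}(\zeta_j-\zeta_k)^{-1}=g_j$. By the uniqueness argument of Lemma 3, they are determined by the word. Each word is invariant under reversal combined with a change of sign, so these numbers are symmetric about $0$.

The monic cubics whose roots carry the signs $+$ and $-$ therefore have the form $p_\pm=x^3\pm ax^2+bx\pm c$. They satisfy

$$(p_+p_-)''=2(p_+'p_--p_+p_-'),$$

because both sides have degree at most four and agree at the six roots. Comparing coefficients gives

$$a=-\tfrac{15}2,\qquad c=\tfrac{225}4-\tfrac92b,\qquad32b^2-180b-3375=0.$$

So $b=(45\pm15\sqrt{129})/16$.

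System (1) and the rational function $\zeta=\kappa'(z-\kappa f)$ are defined over $\mathbb Q$. Apply an automorphism of $\mathbb C$ that changes the sign of $\sqrt{129}$. It produces a curve with a puncture of the same type and the other value of $b$, hence the other word. So $W_2$ occurs on some curve, a contradiction.

### $N=16$

There is no resonance with an empty core. Such a resonance would need $\binom\gamma2=\alpha\beta$ with $\alpha,\beta\ge2$, and hence

$$2(14-\gamma)\le\binom\gamma2\le\frac{(16-\gamma)^2}4.$$

The first inequality needs $\gamma\ge7$, and the second needs $\gamma\le6$.

So every resonance is the listed $3\times3$ matrix or its transpose. Nested partitions with three blocks are equal, and the matrix has rank two. Hence every puncture is simple. The kernel vectors are $f=(-1,0,1)$ on rows of sizes $(3,10,3)$, and $g=(-6,-2,1)$ on columns of sizes $(1,3,12)$.

Exchange $z$ and $w$ if necessary, and take the adjacent arc on which the blocks appear in these orders. The ballot rule gives three facts.

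- $\pi(1)=2$. The first vortex of the left row has $g<0$, so it lies in the column of size three. It is the only vortex there with $f<0$, so it comes first in that column.
- $\pi^{-1}(16)\ge14$. The last vortex of the large column has $f>0$.
- $\pi(13)\ge5$. The last vortex of the middle row has $g>0$.

By Lemma 4(3), the other end has one of the following three patterns. In each, the singleton block lies inside the block of size ten.

| row sizes | column sizes | consequence |
|---|---|---|
| $(3,10,3)$ | $(12,3,1)$ | $4\le\pi^{-1}(16)\le13$ |
| $(1,3,12)$ | $(3,10,3)$ | $4\le\pi(1)\le13$ |
| $(12,3,1)$ | $(3,10,3)$ | $\pi(13)\le3$, by the ballot rule |

Each consequence contradicts one of the three facts. This proves Theorem B. ∎

For $N=15$, the matrix in Proposition 5 has a two-dimensional right kernel, so Lemma 3 does not apply. By Lemma 2, excluding this one pattern would settle that case. For background on the vortex problem, see [7].
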